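\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Le}{Lemma}[section]
\newtheorem{Th}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{Rem}[Le]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathrm{I}}
\newcommand{\scalprod}[2]{\langle{#1},{#2}\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of Maz'ya's~$\Phi$-inequalities on domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof of Stolyarov's criterion for the inequality
$$\Big|\int_\Omega \Phi(K*f)\Big|\lesssim \|f\|_{L_1(\R^d)}^p,\qquad p=\frac{d}{d-\alpha},$$
in which~$K$ and~$\Phi$ are positively homogeneous of orders~$\alpha-d$ and~$p$. The same argument covers bounded~$C^{1,\beta}$ domains, halfspaces, and the whole space, for every~$\alpha\in(0,d)$. It uses no decomposition into scales. We divide the integrand by the Riesz potential of~$|f|$, apply Fubini's theorem, and compare the resulting weighted integral with that of a point mass.
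\end{abstract}

\section{Introduction}
This note gives a simpler proof of the~$\Phi$-inequalities on domains found by Stolyarov in~\cite{StDomains}. Their origin is the failure of the Hardy--Littlewood--Sobolev inequality on~$L_1$. If~$0<\alpha<d$ and~$p=d/(d-\alpha)$, then convolution with~$|x|^{\alpha-d}$ does not map~$L_1(\R^d)$ to~$L_p(\R^d)$, because the~$p$-th power of the kernel is~$|x|^{-d}$. One can rescue the estimate by linear constraints that keep the function away from point masses, which leads to the Bourgain--Brezis inequalities, see~\cite{BB} and~\cite{VS}.

Maz'ya~\cite{Mazya} proposed instead to replace~$|\cdot|^p$ by a sign-changing function~$\Phi$ for which the logarithmic divergence cancels. His conjecture was that
\begin{equation}\label{Conjecture}
\Big|\int\limits_{\R^d}\Phi(\nabla g(x))\,dx\Big|\lesssim\|\Delta g\|_{L_1(\R^d)}^{d/(d-1)},\qquad g\in C_0^\infty(\R^d),
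\end{equation}
whenever~$\Phi$ is positively~$d/(d-1)$-homogeneous and its restriction to the unit sphere is Lipschitz and has zero mean. Stolyarov proved this in~\cite{StWhole} for general kernels.

Throughout the paper,~$d,\ell\geq1$,~$\alpha\in(0,d)$,~$\beta\in(0,1)$, and
$$
s=d-\alpha,\qquad p=d/s>1.
$$
The kernel~$K\colon\R^d\setminus\{0\}\to\R^\ell$ is positively homogeneous of order~$-s$, the function~$\Phi\colon\R^\ell\to\R$ is positively homogeneous of order~$p$, and both are Lipschitz on the unit spheres. The function~$f\colon\R^d\to\R$ is always bounded, measurable, and compactly supported. We study the inequality
\begin{equation}\label{Main}
\Big|\int\limits_\Omega\Phi\big(K*f(x)\big)\,dx\Big|\lesssim\|f\|_{L_1(\R^d)}^p
\end{equation}
with a constant independent of~$f$. Let~$\sigma$ be the surface measure on~$S^{d-1}$ (the counting measure if~$d=1$), and put
\begin{equation}
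\I^\pm=\int\limits_{S^{d-1}}\Phi(\pm K(\zeta))\,d\sigma(\zeta),\qquad
\I^\pm(\xi)=\int\limits_{\substack{\zeta\in S^{d-1}\\ \scalprod{\zeta}{\xi}>0}}\Phi(\pm K(\zeta))\,d\sigma(\zeta),\quad \xi\in S^{d-1}.
\end{equation}
Note that~$\I^\pm=\I^\pm(\xi)+\I^\pm(-\xi)$. The conjecture~\eqref{Conjecture} follows from the case~$K(x)=x/|x|^d$ of the next result.

\begin{Th}[\cite{StWhole}]\label{Whole}
Let~$\Omega=\R^d$. Then~\eqref{Main} holds for all~$f$ with~$\int f=0$ if and only if~$\I^+=\I^-=0$.
\end{Th}

Our subject is the pair of main theorems of~\cite{StDomains}. We prove both in full, and Theorem~\ref{Whole} comes out of the same argument.

\begin{Th}[\cite{StDomains}]\label{Bounded}
Let~$\Omega$ be a bounded domain of class~$C^{1,\beta}$. Then~\eqref{Main} holds for all~$f$ if and only if~$\I^+(\xi)=\I^-(\xi)=0$ for every~$\xi\in S^{d-1}$.
\end{Th}

\begin{Th}[\cite{StDomains}]\label{Half}
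Let~$\Omega$ be the halfspace~$\{x\mid\scalprod{x}{\xi}>0\}$, where~$\xi\in S^{d-1}$. Then~\eqref{Main} holds for all~$f$ with~$\int f=0$ if and only if~$\I^+=\I^-=\I^+(\xi)=\I^-(\xi)=0$.
\end{Th}

A domain is of class~$C^{1,\beta}$ if near each boundary point it is given, in suitable orthonormal coordinates, by~$x_d>h(x_1,\ldots,x_{d-1})$ with~$\nabla h$ H\"older of order~$\beta$. We need only one consequence of this. There is~$A\geq0$ such that for every~$w\in\partial\Omega$ with inner unit normal~$\xi_w$ and every~$x\in\R^d$,
\begin{equation}\label{Flat}
|\scalprod{x-w}{\xi_w}|>A|x-w|^{1+\beta}\quad\Longrightarrow\quad\Big(x\in\Omega\iff\scalprod{x-w}{\xi_w}>0\Big).
\end{equation}
Indeed, for~$|x-w|<r_0$ this is Taylor's formula for~$x_d-h$ at~$w$, and~$r_0$ and~$A$ can be chosen independently of~$w$ by compactness. For~$|x-w|\geq r_0$ the statement is vacuous once~$A\geq r_0^{-\beta}$. A halfspace satisfies~\eqref{Flat} with~$A=0$.

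The proof in~\cite{StDomains} cuts~$K$ into pieces~$K_n$ supported on dyadic shells, which creates two tasks. The first is to sum the integrals of~$\Phi(K_n*f)$ over~$n$. It is carried out by localization to dyadic cubes, stopping time arguments for interior and boundary cubes, and the three lattice theorem. The second is to control the interaction of different scales inside~$\Phi$, and for this the paper relies on Theorem~2.3 of~\cite{StWhole}. Long and Zou~\cite{LZ1} adapted the method to rough planar domains and gave a direct bilinear argument for the planar Newton kernel and quadratic~$\Phi$. Their next paper~\cite{LZ2} is the work closest to ours. It dispenses with cubes and proves much more general theorems, which allow measurable sets~$\Omega$, vector measures, and anisotropic kernels. It keeps the shells, however, and with them both tasks (Lemma~2.2 and Proposition~3.1 there).

We do not cut the kernel, so neither task arises. Let~$u=K*f$ and~$v=|\cdot|^{-s}*|f|$. Writing~$\Phi(u)=\frac{\Phi(u)}{v}\cdot v$ and changing the order of integration, we get
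\begin{equation}\label{Identity}
\int\limits_\Omega\Phi(u(x))\,dx=\int\limits_{\R^d}|f(y)|\bigg(\int\limits_\Omega\frac{\Phi(u(x))}{v(x)}\,\frac{dx}{|x-y|^{s}}\bigg)\,dy.
\end{equation}
The quotient~$\Phi(u)/v$ has the subcritical homogeneity~$p-1$, and the inner integral can be bounded for each~$y$ separately. To do so, we replace~$u(x)$ and~$v(x)$ by the values they would have if the mass in the ball of radius~$|x-y|$ about~$y$ were moved to~$y$ and the remaining mass were discarded.

Several ingredients come from earlier work. The replacement just described is how Maz'ya proved his subcritical weighted inequality, Theorem~1 in~\cite{Mazya}, and our treatment of~$p>2$ follows that proof. Long and Zou use an identity like~\eqref{Identity} on each shell, with the mass of the shell as the denominator. The comparison term in our Theorem~\ref{Core} and the use of~$\int_0^1t^{p-2}\,dt<\infty$ also have discrete counterparts in Section~2 of~\cite{LZ2}. For~$u=v$ and~$\Phi=|\cdot|^p$, formula~\eqref{Identity} is the classical expression of energy through the Havin--Maz'ya potential, see~\cite{AH}. The proof of necessity and the comparison of~$\Omega$ with a tangent halfspace are condensed from~\cite{StDomains}. Our contribution is to divide~$\Phi(K*f)$ by the entire potential~$v$ and to treat~$p<2$ by the pointwise bound~\eqref{Lower}.

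Section~\ref{S2} deals with necessity. In Section~\ref{S3} we prove two elementary lemmas and state the key estimate, Theorem~\ref{Core}, which involves neither the domain nor cancellation. It is proved in Section~\ref{S4}, and the three theorems are deduced from it in Section~\ref{S5}. No result of the cited papers is used in the proofs.

\section{Necessity}\label{S2}
Multiplying~$K$ by a positive constant, we assume~$|K(x)|\leq|x|^{-s}$. In the estimates we derive below, implicit constants depend only on~$d$,~$\alpha$,~$K$, and~$\Phi$ unless stated otherwise. By homogeneity,~$K$ is Lipschitz on the layer~$\frac12\leq|x|\leq\frac32$, and~$\Phi$ is Lipschitz on the unit ball since~$p>1$. Rescaling gives
\begin{align}
\label{KLip}|K(x-z)-K(x)|&\lesssim|z|\,|x|^{-s-1},&&2|z|\leq|x|;\\
\label{PhiLip}|\Phi(a)-\Phi(b)|&\lesssim\max(|a|,|b|)^{p-1}|a-b|,&&a,b\in\R^\ell.
\end{align}
The domain enters both halves of the proof through the spherical integrals
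\begin{equation}
\Psi_y^\pm(r)=\int\limits_{S^{d-1}}\chi_\Omega(y+r\zeta)\,\Phi(\pm K(\zeta))\,d\sigma(\zeta),\qquad y\in\R^d,\ r>0.
\end{equation}

\begin{Le}\label{Geometry}
Let~$\Omega$ satisfy~\eqref{Flat}. Let~$y\in\R^d$,~$w\in\partial\Omega$, and~$\delta=|y-w|$. Then
$$
|\Psi_y^\pm(r)-\I^\pm(\xi_w)|\lesssim\frac{\delta}{r}+Ar^\beta,\qquad r>\delta.
$$
\end{Le}
\begin{proof}
For~$x=y+r\zeta$ we have~$|x-w|\leq2r$ and~$|\scalprod{x-w}{\xi_w}-r\scalprod{\zeta}{\xi_w}|\leq\delta$. By~\eqref{Flat}, the conditions~$x\in\Omega$ and~$\scalprod{\zeta}{\xi_w}>0$ are equivalent outside the belt~$|\scalprod{\zeta}{\xi_w}|\leq\delta/r+4Ar^\beta$. This belt has measure~$O(\delta/r+Ar^\beta)$.
\end{proof}

\begin{proof}[Proof of necessity in Theorems~\ref{Whole}, \ref{Bounded}, and~\ref{Half}]
Fix a smooth function~$\varphi\geq0$ supported in~$\{|x|\leq\frac12\}$ with~$\int\varphi=1$. Then~$K*\varphi$ is bounded and, by~\eqref{KLip}, equals~$K(x)+O(|x|^{-s-1})$ for~$|x|\geq1$. For~$\eps\in(0,1)$, let~$f_\eps(x)=\eps^{-d}\varphi(x/\eps)-\varphi(x)$. This function has zero mean and~$\|f_\eps\|_{L_1}\leq2$. By scaling,
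$$
K*f_\eps(x)=
\begin{cases}
O(\eps^{-s}),&|x|<\eps;\\
K(x)+O(\eps|x|^{-s-1}+1),&\eps\leq|x|\leq1;\\
O(|x|^{-s-1}),&|x|>1.
\end{cases}
$$
Since~$sp=d$, the integral of~$|K*f_\eps|^p$ over the first and third regions is~$O(1)$. In the second region,~\eqref{PhiLip} shows that~$\Phi(\pm K*f_\eps)$ differs from~$\Phi(\pm K)$ by~$O(\eps|x|^{-d-1}+|x|^{s-d})$, and the integral of this error is also~$O(1)$. Hence, in polar coordinates about any point~$y$,
$$
\int\limits_\Omega\Phi\big(\pm K*f_\eps(x-y)\big)\,dx=\int\limits_\eps^1\Psi_y^\pm(r)\,\frac{dr}{r}+O(1).
$$
If~\eqref{Main} holds, this stays bounded as~$\eps\to0$. So the limit of~$\Psi_y^\pm(r)$ as~$r\to0$ must be zero whenever it exists. For~$y\in\Omega$ the limit is~$\I^\pm$, and for~$y\in\partial\Omega$ it is~$\I^\pm(\xi_y)$, by Lemma~\ref{Geometry} with~$w=y$. Finally, if~$\Omega$ is bounded, every~$\xi\in S^{d-1}$ occurs as an inner normal, namely at a point where~$\scalprod{\cdot}{\xi}$ attains its minimum over~$\overline\Omega$.
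\end{proof}

\section{Preliminary estimates}\label{S3}
We adopt the convention~$0/0=0$.

\begin{Le}\label{Quotient}
Let~$a,b\in\R^\ell$,~$|a|\leq t$,~$|b|\leq\tau$, and~$\max(t,\tau)>0$. Then
$$
\Big|\frac{\Phi(a)}{t}-\frac{\Phi(b)}{\tau}\Big|\lesssim\max(t,\tau)^{p-2}\big(|a-b|+|t-\tau|\big).
$$
\end{Le}
\begin{proof}
By symmetry, assume~$t\geq\tau$. Write
$$
\frac{\Phi(a)}{t}-\frac{\Phi(b)}{\tau}=\frac{\Phi(a)-\Phi(b)}{t}-\frac{\Phi(b)}{\tau}\cdot\frac{t-\tau}{t},
$$
and use~\eqref{PhiLip} together with~$|\Phi(b)|/\tau\lesssim\tau^{p-1}\leq t^{p-1}$.
\end{proof}

The cost of moving a unit mass from~$z$ to the origin, or of discarding it, is measured by
\begin{equation}
k(x,z)=\frac{|z|}{|x|+|z|}\,|x-z|^{-s}.
\end{equation}

\begin{Le}\label{Kernel}
Let~$N$ be either~$K$ or~$|\cdot|^{-s}$. Then
\begin{equation}\label{Move}
\big|N(x-z)-\chi_{\{|z|<|x|\}}N(x)\big|\lesssim k(x,z),\qquad x\neq0,z.
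\end{equation}
Moreover, for~$1\leq q<p$ the integrals
\begin{equation}\label{Integrals}
\int\limits_{\R^d}k(x,z)\,(|x|+|z|)^{s(2-p)}\,\frac{dx}{|x|^{s}}\qquad\text{and}\qquad\int\limits_{\R^d}k(x,z)^q\,\frac{dx}{|x|^{s(p-q)}}
\end{equation}
are finite and do not depend on~$z\neq0$.
\end{Le}
\begin{proof}
If~$2|z|\leq|x|$, then~\eqref{Move} follows from~\eqref{KLip}, which holds for~$|\cdot|^{-s}$ too. Otherwise~$k(x,z)\geq\frac13|x-z|^{-s}$, which takes care of~$N(x-z)$. The term~$N(x)$ is present only when~$|z|<|x|$, and then~$|x|^{-s}\leq2^s|x-z|^{-s}$.

Both integrands in~\eqref{Integrals} are homogeneous of order~$-sp=-d$ in the pair~$(x,z)$ and are unchanged when one orthogonal map is applied to~$x$ and~$z$. Thus the integrals do not depend on~$z$. The singularities at~$x=0$ and~$x=z$ have orders~$s$,~$s(p-q)$, or~$sq$, all less than~$d$, and at infinity the integrands are~$O(|x|^{-d-1})$.
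\end{proof}

From now on~$\|f\|_{L_1}=1$, which is no restriction in~\eqref{Main}. The potentials~$u=K*f$ and~$v=|\cdot|^{-s}*|f|$ are bounded, and~$|u|\leq v$ and~$v>0$ everywhere. Given a point~$y\in\R^d$, put
\begin{equation}
m(r)=\int\limits_{|z-y|<r}f(z)\,dz,\qquad M(r)=\int\limits_{|z-y|<r}|f(z)|\,dz,
\end{equation}
so that~$|m|\leq M\leq1$.

\begin{Th}\label{Core}
For every~$f$ with~$\|f\|_{L_1}=1$ and every~$y\in\R^d$,
\begin{equation}\label{CoreEstimate}
\int\limits_{\R^d}\bigg|\frac{\Phi(u(x))}{v(x)\,|x-y|^s}-\frac{\Phi\big(m(|x-y|)K(x-y)\big)}{M(|x-y|)}\bigg|\,dx\lesssim1.
\end{equation}
\end{Th}

\section{Sufficiency: proof of Theorem~\ref{Core}}\label{S4}
After a translation,~$y=0$. Set
$$
u_0(x)=m(|x|)K(x),\qquad v_0(x)=M(|x|)\,|x|^{-s},\qquad E(x)=\int\limits_{\R^d}k(x,z)|f(z)|\,dz.
$$
Then~$|u_0|\leq v_0$, and integration of~\eqref{Move} against~$|f(z)|\,dz$ gives
\begin{equation}\label{Error}
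|u-u_0|+|v-v_0|\lesssim E.
\end{equation}
The integrand in~\eqref{CoreEstimate} equals~$|\Phi(u)/v-\Phi(u_0)/v_0|\,|x|^{-s}$. By Lemma~\ref{Quotient}, it suffices to bound
\begin{equation}
J=\int\limits_{\R^d}\max\big(v(x),v_0(x)\big)^{p-2}E(x)\,\frac{dx}{|x|^s}.
\end{equation}

\paragraph{The case~$p\leq2$.} Every point of the ball of radius~$|z|$ about the origin lies within distance~$|x|+|z|$ of~$x$. Therefore
\begin{equation}\label{Lower}
v(x)\geq\frac{M(|z|)}{(|x|+|z|)^s}\qquad\text{for all }x\text{ and all }z\neq0.
\end{equation}
We have~$\max(v,v_0)^{p-2}\leq v^{p-2}$. Move this factor under the integral that defines~$E$ and apply~\eqref{Lower} there; the points with~$M(|z|)=0$ can be omitted, since~$f$ vanishes at almost all of them. We obtain
$$
J\leq\int\limits_{\R^d}M(|z|)^{p-2}|f(z)|\bigg(\int\limits_{\R^d}k(x,z)\,(|x|+|z|)^{s(2-p)}\,\frac{dx}{|x|^s}\bigg)\,dz.
$$
The inner integral is a constant by Lemma~\ref{Kernel}. The function~$M$ is absolutely continuous and increases from~$0$ to~$1$, so polar coordinates give
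$$
J\lesssim\int\limits_{\{M>0\}}M(r)^{p-2}M'(r)\,dr=\int\limits_0^1t^{p-2}\,dt=\frac1{p-1}.
$$

\paragraph{The case~$p>2$.} By~\eqref{Error} and~$M\leq1$, we have~$\max(v,v_0)\lesssim|x|^{-s}+E$. Jensen's inequality for the probability measure~$|f(z)|\,dz$ and Lemma~\ref{Kernel} then yield
$$
J\lesssim\sum_{q\in\{1,\,p-1\}}\ \int\limits_{\R^d}\frac{E(x)^q\,dx}{|x|^{s(p-q)}}\leq\sum_{q\in\{1,\,p-1\}}\ \int\limits_{\R^d}|f(z)|\int\limits_{\R^d}\frac{k(x,z)^q\,dx}{|x|^{s(p-q)}}\,dz\lesssim1.
$$
This proves Theorem~\ref{Core}.\qed

\section{End of proof and concluding remarks}\label{S5}
\begin{proof}[Proof of sufficiency in Theorems~\ref{Whole}, \ref{Bounded}, and~\ref{Half}]
The bounded function~$\Phi(u)$ is summable over~$\Omega$. This is clear if~$\Omega$ is bounded. In the other two cases~$\int f=0$, so~\eqref{KLip} gives~$|\Phi(u(x))|\leq C_f|x|^{-d-p}$ for large~$x$. Fubini's theorem therefore justifies~\eqref{Identity} and shows that its inner integral converges absolutely for almost every~$y$ with respect to~$|f(y)|\,dy$. It remains to bound that integral uniformly in such~$y$.

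By Theorem~\ref{Core}, it differs by~$O(1)$ from the absolutely convergent integral
\begin{equation}\label{Model}
\int\limits_\Omega\frac{\Phi\big(m(|x-y|)K(x-y)\big)}{M(|x-y|)}\,dx=\sum_\pm\int\limits_0^\infty\lambda_\pm(r)\,\Psi_y^\pm(r)\,\frac{dr}{r},\qquad\lambda_\pm=\frac{\max(\pm m,0)^p}{M}.
\end{equation}
Here we used polar coordinates about~$y$ and~$sp=d$. Since~$0\leq\lambda_\pm\leq M^{p-1}\leq1$, it is enough to check that
\begin{equation}\label{Absolute}
\sup_{y\in\R^d}\int\limits_0^\infty|\Psi_y^\pm(r)|\,\frac{dr}{r}<\infty.
\end{equation}

In all three theorems~$\I^\pm=0$. If~$\Omega=\R^d$, then~$\Psi_y^\pm\equiv0$. Otherwise, let~$w$ be a point of~$\partial\Omega$ nearest to~$y$ and let~$\delta=|y-w|$. The open ball of radius~$\delta$ about~$y$ either lies in~$\Omega$ or misses it, so~$\Psi_y^\pm(r)=0$ for~$r<\delta$. For~$r>\delta$, Lemma~\ref{Geometry} and the hypothesis~$\I^\pm(\xi_w)=0$ give~$|\Psi_y^\pm(r)|\lesssim\delta/r+Ar^\beta$. For a halfspace~$A=0$, and~\eqref{Absolute} follows from~$\int_\delta^\infty\delta r^{-2}\,dr\leq1$. For a bounded domain,~$\Psi_y^\pm(r)$ also vanishes when~$r>\delta+\diam\Omega$, whence
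$$
\int\limits_0^\infty|\Psi_y^\pm(r)|\,\frac{dr}{r}\lesssim1+A\int\limits_\delta^{\delta+\diam\Omega}r^{\beta-1}\,dr\leq1+\frac{A(\diam\Omega)^\beta}{\beta}.
$$
This proves~\eqref{Absolute}, and with it~\eqref{Main}.
\end{proof}

\begin{Rem}
The simplification does not depend on the smoothness of~$\Omega$. Let~$\Omega$ be any set of finite measure such that~$|\int_\rho^R\Psi_y^\pm(r)\,dr/r|\leq P$ for all~$y$ and all~$0<\rho<R$. Theorem~1.1 of~\cite{LZ2} says that~\eqref{Main} then holds with a constant~$O(1+P)$. This also follows from~\eqref{Model}, by a variation bound like the one in Lemma~2.2 of that paper. Since~$|m|\leq M$ and~$|m'|\leq M'$, we have~$|\lambda_\pm'|\leq(p+1)M^{p-2}M'$ almost everywhere on~$\{M>0\}$. So the continuous functions~$\lambda_\pm$ take values in~$[0,1]$ and have total variation at most~$(p+1)/(p-1)$. Integrating by parts on~$[\rho,R]$ and letting~$\rho\to0$ and~$R\to\infty$, we see that~\eqref{Model} is~$O(P)$.
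\end{Rem}

\begin{Rem}
In~\cite{StDomains}, Theorems~\ref{Bounded} and~\ref{Half} are applied to obtain versions of~\eqref{Conjecture} on domains. That step is a separate extension argument for functions with summable Laplacian, and we have not tried to simplify it.
\end{Rem}

\end{document}
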